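\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{propA}{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand\ew{\varepsilon}
\newcommand\rev{\curvearrowright}
\newcommand\RRR{\mathcal{R}}
\newcommand\SSS{\mathcal{S}}

\begin{document}

\title{A short proof of Dehornoy's cancellativity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{monoid presentation, cancellativity, factor reversing, reversing grid, left division}

\subjclass{20M05, 20F36}

\begin{abstract}
We give a short proof of Dehornoy's criterion for a presented monoid to be left cancellative. It rests on one lemma, which says that reversing performs left division. The proof uses no ordinal arithmetic and does not go through the stability of arbitrary reversing grids. It also works under a weaker local hypothesis which, for noetherian presentations, is equivalent to the completeness of reversing.
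\end{abstract}

\maketitle

Since Garside's work on braids~\cite{Gar}, a standard way of proving that a presented monoid is cancellative has been to check a local condition on the relations and to propagate it by induction. Dehornoy turned this into a general method, called reversing~\cite{Dgc, Dgp, Dia}. In~\cite{Dca} he obtained the following criterion, which allows any number of relations. Here $\equiv$ is the congruence on the free monoid~$\SSS^*$ generated by~$\RRR$, and grids are the rectangular diagrams recalled in Definition~\ref{D:Grid}.

\begin{propA}[Dehornoy~\cite{Dca}]
Let $(\SSS, \RRR)$ be a monoid presentation with the following properties.
\begin{itemize}
\item[\rm(i)] Some map $\lambda$ from $\SSS^*$ to the ordinals is constant on $\equiv$-classes and satisfies $\lambda(sw) > \lambda(w)$ for every letter~$s$ and every word~$w$.
\item[\rm(ii)] If $s$ is a letter and $p, p'$ are the two sides of a relation, in either order, then every grid from $(s, p)$ is equivalent to a grid from $(s, p')$.
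\item[\rm(iii)] Two distinct words with the same first letter never form a relation.
\end{itemize}
Then the monoid $\SSS^*/{\equiv}$ is left cancellative.
\end{propA}

The proof in~\cite{Dca} has four stages. First, $\lambda$ is replaced with a map that is superadditive for ordinal addition, which takes a transfinite induction of its own. Next, (ii) is extended to arbitrary grids (``stability'') by a double induction, in which a grid is cut into five parts that are then carried over one by one. Completeness of reversing is deduced from stability, and cancellativity from completeness. Stability is also the route taken in Fechtner's formalization for braid monoids~\cite{Fec}. The other known approach, recently revisited by Melliti~\cite{Mel} for complemented presentations, starts from a different hypothesis, the cube condition of~\cite{Dgp}.

The purpose of this note is to replace the first three stages with one short lemma, which concerns only grids whose right side is empty. Such a grid expresses an equivalence $w \equiv ux$, and the lemma says that every such equivalence comes from a grid. This restriction has two effects. The induction only passes from~$w$ to proper right divisors of~$w$, so $\lambda$ can be used as it is given. And a grid only has to be cut in two: the left part is handled by~(ii), and the right part is rebuilt from the equivalence it expresses.

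Several ingredients come from earlier work. Grids and their elementary properties are Dehornoy's. Following a derivation inside an induction on length is the scheme of Garside's Theorem~H, whose principle he attributes to Higman (see~\cite{Dia}). Dividing a word by one letter at a time is the idea of the division algorithm of Brieskorn and Saito~\cite{BrS}. The conclusion of our lemma is a special case of the property called $r$-completeness in~\cite{Dgp}. What we add is the observation that this special case carries its own induction.

Section~\ref{S:Proof} contains the whole proof and relies on no outside result. Section~\ref{S:Appl}, which is not needed for the criterion, weakens~(ii) and recovers completeness and stability.

\section{Using division}\label{S:Proof}

\subsection{Grids}

We fix a presentation $(\SSS, \RRR)$. The symbols $s, t$ stand for letters, and $\ew$ for the empty word. Relations are unordered pairs of words. Except when a relation is announced, $=$ means equality of words.

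\begin{defi}[\cite{Dca}]\label{D:Grid}
A \emph{tile} is a rectangle whose sides are made of edges labeled in $\SSS \cup \{\ew\}$. Its left and top sides are single edges. Its right and bottom sides have one edge per letter, or one $\ew$-edge if they spell the empty word. The allowed labelings, written $(\text{left}, \text{top}) \to (\text{right}, \text{bottom})$, are
\begin{gather*}
(s, t) \to (a, b) \quad \text{for each relation $sb = ta$ of $\RRR$},\\
(s, s) \to (\ew, \ew), \quad (s, \ew) \to (s, \ew), \quad (\ew, t) \to (\ew, t), \quad (\ew, \ew) \to (\ew, \ew).
\end{gather*}
A \emph{grid} is a rectangle paved with finitely many tiles that match edge to edge. If its left, top, right and bottom sides spell $u, v, u_1, v_1$, read downwards and rightwards, it goes from the \emph{source} $(u, v)$ to the \emph{target} $(u_1, v_1)$. We write $(u, v) \rev (u_1, v_1)$ if there is such a grid. Two grids are \emph{equivalent} if corresponding sides spell $\equiv$-equivalent words.
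\end{defi}

The following facts are essentially Lemmas~1.3 and~1.5 of~\cite{Dca}. They need no assumption on the presentation.

\begin{lemm}\label{L:Grid}
{\rm(a)} We have $(\ew, v) \rev (\ew, v)$ and $(s, sv) \rev (\ew, v)$.

{\rm(b) (Cutting and gluing)} We have $(u, pq) \rev (u_1, v_1)$ if, and only if, there are words $a, b, c$ with $(u, p) \rev (a, b)$, $(a, q) \rev (u_1, c)$ and $v_1 = bc$. The same holds with the horizontal and vertical directions exchanged.

{\rm(c)} If $(u, v) \rev (u_1, v_1)$, then $uv_1 \equiv vu_1$.
\end{lemm}

\begin{proof}
The list of tiles is symmetric, so rows and columns play the same role.

(a) A tile with $\ew$ on the left has $\ew$ on the right and repeats its top label at the bottom. Call a row of such tiles \emph{trivial}. A trivial row gives the first claim. Putting the tile $(s, s) \to (\ew, \ew)$ in front of it gives the second.

(b) No tile has a vertex inside its top side. So the vertical line through a vertex of the top side of a grid never enters a tile, and it cuts the grid into two grids. This is the direct implication (if $p$ or $q$ is empty, take a trivial column for one part). Likewise, a grid can be cut horizontally at each vertex of its left side, and trivial rows can be inserted or deleted there without changing the source or the target. So the $\ew$-edges of the left side can be placed at will, and a grid from $(a, q)$ can be glued to the right of any grid with target $(a, b)$.

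(c) This is true for one tile. A larger grid has a vertex inside its top or its left side, so it can be cut into two smaller grids. With the notation of~(b), induction gives $ubc \equiv pac \equiv pqu_1$. A horizontal cut is symmetric.
\end{proof}

\subsection{The division lemma}

Condition~(i) gives $\lambda(q) < \lambda(pq)$ for every nonempty word~$p$. In particular, no nonempty word is equivalent to~$\ew$. So, ignoring the useless relation $\ew = \ew$, both sides of every relation are nonempty.

\begin{lemm}\label{L:Div}
Assume {\rm(i)} and {\rm(ii)}. If $w \equiv ux$, then $(u, w) \rev (\ew, x')$ for some $x' \equiv x$.
\end{lemm}

\begin{proof}
We use induction on $\lambda(w)$, for all $u$ and $x$ at once. If $u$ is empty, take $x' = w$. Otherwise write $u = su_0$, and call a word $v \equiv w$ \emph{good} if $(s, v) \rev (\ew, y)$ for some $y \equiv u_0x$. The word $su_0x$ is good by Lemma~\ref{L:Grid}(a).

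We claim that applying one relation to a good word $v$ gives a good word~$v'$. Write $v = pq$ and $v' = p'q'$, where $p, p'$ are the two sides of the relation if it is applied at the very beginning of~$v$, and are both the first letter of~$v$ otherwise. In either case, $p$ and $p'$ are nonempty and $q \equiv q'$. Cut a grid showing that $v$ is good as in the left diagram, so that $bc \equiv u_0x$.
\[
\begin{CD}
\cdot @>{p}>> \cdot @>{q}>> \cdot\\
@V{s}VV @VV{a}V @VV{\ew}V\\
\cdot @>>{b}> \cdot @>>{c}> \cdot
\end{CD}
\hspace{20mm}
\begin{CD}
\cdot @>{p'}>> \cdot @>{q'}>> \cdot\\
@V{s}VV @VV{a'}V @VV{\ew}V\\
\cdot @>>{b'}> \cdot @>>{c'}> \cdot
\end{CD}
\]
By (ii), or trivially if $p = p'$, we have $(s, p') \rev (a', b')$ with $a' \equiv a$ and $b' \equiv b$. Lemma~\ref{L:Grid}(c) gives $q \equiv ac$, hence $q' \equiv a'c$. As $\lambda(q') < \lambda(p'q') = \lambda(w)$, the induction hypothesis yields $(a', q') \rev (\ew, c')$ with $c' \equiv c$. Gluing these two grids gives the right diagram, where $b'c' \equiv bc \equiv u_0x$. So $v'$ is good.

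Since finitely many relations lead from $su_0x$ to $w$, the word $w$ is good: we have $(s, w) \rev (\ew, y)$ with $y \equiv u_0x$. As $\lambda(y) < \lambda(sy) = \lambda(w)$, the induction hypothesis yields $(u_0, y) \rev (\ew, x')$ with $x' \equiv x$. Gluing this grid below the previous one gives $(u, w) \rev (\ew, x')$.
\end{proof}

\subsection{Main result}\label{SS:Main}

The criterion now follows by looking at one tile.

\begin{proof}[Proof of the Proposition]
It suffices to cancel a letter, so assume $sw \equiv sx$. By Lemma~\ref{L:Div}, we have $(s, sw) \rev (\ew, x')$ with $x' \equiv x$. Cutting gives $(s, s) \rev (a, b)$ and $(a, w) \rev (\ew, c)$ with $x' = bc$. Up to trivial rows and columns, the first grid is a single tile, so either $a$ and $b$ are empty or $sb = sa$ is a relation. By~(iii), we have $a = b$ in both cases. Lemma~\ref{L:Grid}(c) now gives $w \equiv ac = bc \equiv x$.
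\end{proof}

\section{Applications to completeness of reversing}\label{S:Appl}

\subsection{An exact criterion}

Condition~(ii) was used only once, and less would have been enough: the new grid may stop short of the old one. In the next statement, (c) is the completeness of reversing in the sense of~\cite{Dca}, and (d) is the $r$-completeness of~\cite{Dgp}, where the last assertion is also derived from~(d).

\begin{prop}\label{P:Exact}
Under Condition~{\rm(i)}, the following are equivalent.
\begin{itemize}
\item[\rm(a)] If $p, p'$ are the two sides of a relation, in either order, and $(s, p) \rev (a, b)$, then there are $a', b', z$ with $(s, p') \rev (a', b')$, $a \equiv a'z$ and $b \equiv b'z$.
\item[\rm(b)] If $w \equiv ux$, then $(u, w) \rev (\ew, x')$ for some $x' \equiv x$.
\item[\rm(c)] If $u \equiv v$, then $(u, v) \rev (\ew, \ew)$.
\item[\rm(d)] If $ux \equiv vy$, then there are $a, b, z$ with $(u, v) \rev (a, b)$, $y \equiv az$ and $x \equiv bz$.
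\end{itemize}
When they hold, the monoid is left cancellative if, and only if, $v \equiv v'$ for every relation of the form $sv = sv'$.
\end{prop}

\begin{proof}
Under~(a), the proof of Lemma~\ref{L:Div} changes in one place. We now have $q' \equiv a'zc$, so we obtain $c' \equiv zc$, and again $b'c' \equiv b'zc \equiv bc$. Thus (a) implies~(b).

Assume~(b) and $ux \equiv vy$. Cutting a grid from $(u, vy)$ to $(\ew, x')$, with $x' \equiv x$, gives $(u, v) \rev (a, b)$ and $(a, y) \rev (\ew, z)$ with $x' = bz$, whence~(d). Next, $(s, p) \rev (a, b)$ implies $sb \equiv pa \equiv p'a$, so (d) implies~(a).

The case $x = \ew$ of~(b) is~(c). Conversely, if $w \equiv ux$, then (c) gives a grid from $(ux, w)$ to $(\ew, \ew)$. Cutting it gives $(u, w) \rev (\ew, x')$ and $(x, x') \rev (\ew, \ew)$, so $x' \equiv x$.

Finally, the condition on the relations $sv = sv'$ is clearly necessary. It is sufficient because the argument of Section~\ref{SS:Main} only needs $a \equiv b$.
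\end{proof}

\begin{exam}
Condition~(a) is strictly weaker than~(ii). Take the presentation with relations $\mathtt{ab} = \mathtt{ba}$ and $\mathtt{aa} = \mathtt{bb}$, considered in~\cite{Dgp}. The only target from $(\mathtt{a}, \mathtt{ab})$ is $(\ew, \mathtt{b})$, while those from $(\mathtt{a}, \mathtt{ba})$ are $(\ew, \mathtt{b})$, $(\mathtt{a}, \mathtt{ab})$ and $(\mathtt{b}, \mathtt{aa})$. The only target from $(\mathtt{a}, \mathtt{aa})$ is $(\ew, \mathtt{a})$, while those from $(\mathtt{a}, \mathtt{bb})$ are $(\ew, \mathtt{a})$, $(\mathtt{a}, \mathtt{bb})$ and $(\mathtt{b}, \mathtt{ba})$. The case of the letter~$\mathtt{b}$ is symmetric. So (ii) fails, whereas (a) holds with $z = \ew$, $\mathtt{a}$ or $\mathtt{b}$.
\end{exam}

\subsection{Arbitrary grids}

We have not needed stability \cite[Lemma~1.13]{Dca}, but it too can be proved without changing~$\lambda$. The argument below is Dehornoy's, shortened by the factorization used in Lemma~\ref{L:Div} and by an auxiliary suffix.

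\begin{prop}
Assume {\rm(i)} and {\rm(ii)}. If $u' \equiv u$ and $v' \equiv v$, then every grid from $(u, v)$ is equivalent to a grid from $(u', v')$.
\end{prop}

\begin{proof}
Consider a grid from $(u, v)$ to $(u_1, v_1)$ together with an arbitrary word~$z$, and use induction on $\lambda(uv_1z) = \lambda(vu_1z)$. This ordinal does not change when the grid is transposed or replaced with an equivalent one. So we may assume that $u' = u$ and that $v'$ comes from $v$ by applying one relation. If $u$ is empty, a trivial row will do. Otherwise write $u = su_0$, and write $v = pq$, $v' = p'q'$ as in Lemma~\ref{L:Div}. Cut the grid into
\[
(s, p) \rev (a, b), \qquad (a, q) \rev (d, c), \qquad (u_0, bc) \rev (e, v_1),
\]
with $u_1 = de$. As before, the first part is equivalent to a grid from $(s, p')$ to some $(a', b')$. The induction hypothesis applies to the second part with the suffix~$ez$, because $\lambda(qdez) < \lambda(vu_1z)$, and gives an equivalent grid from $(a', q')$ to some $(d', c')$. It applies to the third part with the suffix~$z$, because $\lambda(u_0v_1z) < \lambda(uv_1z)$, and gives an equivalent grid from $(u_0, b'c')$. It remains to glue the three new grids.
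\end{proof}

\begin{thebibliography}{9}

\bibitem{BrS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem{Dgc} P.~Dehornoy, \emph{On completeness of word reversing}, Discrete Math. \textbf{225} (2000), 93--119.

\bibitem{Dgp} P.~Dehornoy, \emph{Complete positive group presentations}, J. Algebra \textbf{268} (2003), 156--197.

\bibitem{Dia} P.~Dehornoy, \emph{The subword reversing method}, Internat. J. Algebra Comput. \textbf{21} (2011), 71--118.

\bibitem{Dca} P.~Dehornoy, \emph{A cancellativity criterion for presented monoids}, arXiv:1802.04607 (2018).

\bibitem{Fec} H.~Fechtner, \emph{Braid groups in Lean: formalizing Dehornoy's subword reversing algorithm}, arXiv:2611.09787 (2026).

\bibitem{Gar} F.\,A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford \textbf{20} (1969), 235--254.

\bibitem{Mel} E.~Melliti, \emph{Computing least common multiples in monoids with a finite Garside family}, arXiv:2604.13989 (2026).

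\end{thebibliography}

\end{document}
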